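\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist{itemsep=1pt,topsep=3pt}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Pois}{\operatorname{Pois}}
\newcommand{\cR}{\mathcal R}
\newcommand{\aux}{\mathrm{aux}}

\title{A Short Proof of Single-Variable Connectivity in Random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Yin, Yu and Zhang proved that, for large $k$ and clause density at most
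\[
\frac{2^k}{k}\Bigl(\ln k+\ln\ln k+\gamma_*-(\ln\ln k)^{-1/16}\Bigr),
\]
a polynomial-time algorithm joins two uniform solutions of a random $k$-SAT formula by $O_k(n)$ satisfying single-variable flips. We give a short, self-contained proof on the same range. We keep their interpolation scheme and replace its three main ingredients.

\textbf{Local updates.} We resample a subtree of clauses that have at most one true child literal. One elementary inequality compares this update with the recursion defining $\gamma_*$, and an explicit subsolution shows that the root becomes almost unbiased.

\textbf{Escape.} The chain rule for entropy shows that $n$ such updates leave any small Hamming ball.

\textbf{Repair.} A closure argument followed by the pure-literal rule connects nearby solutions.
\end{abstract}

\section{Introduction}

A random constraint satisfaction problem can have exponentially many solutions and still offer no way to walk from one to another. Random $k$-SAT is the standard test case. For large $k$ it is satisfiable up to a sharp threshold near $2^k\ln2$~\cite{AP04,DSS22}. The cavity method predicts that its solutions split into clusters much earlier, near density $2^k\ln k/k$, when reconstruction becomes possible~\cite{KMRTSZ07}. Achlioptas and Coja-Oghlan~\cite{AC08} proved shattering beyond that scale.

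Connectivity below that scale took longer. The pure-literal rule gives it at densities of order $\ln k/k$~\cite{Ach09}. Moves that change $O_k(\ln n)$ variables were shown to suffice up to $2^{k/6}$~\cite{CMM23} and then up to $2^{0.227k}$~\cite{CGG24}. Wang, Yin, Yu and Zhang~\cite{WYYZ26} reached the reconstruction threshold with single flips. Their constant $\gamma_*\approx0.871$ comes from a recursion introduced by Budzynski and Semerjian~\cite{BS20}.

The proof in~\cite{WYYZ26} analyzes the critical point of this recursion, bounds the size of a carefully truncated local update, develops forcing trees up to the freezing threshold, and combines those trees with matchings in a repair procedure. Several of these tools also serve the other theorems of that paper. This leaves a natural question:
\begin{center}
\emph{How much of this is needed for connectivity alone?}
\end{center}

\subsection{Main result}

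\paragraph{Model and conventions.}
The formula $\Phi$ consists of $m=\alpha n$ independent clauses on $[n]$, each with $k$ distinct uniformly chosen variables and fair signs. A \emph{satisfying path} moves through solutions, flipping one variable at a time. The \emph{mass} of a set of solutions is its uniform probability. We take $k$ large and then $n\ge n_0(k)$. All bounds are uniform in $m$. The constant $\gamma_*$ is that of~\cite{WYYZ26}; see Definition~\ref{def:rec}.

\begin{theorem}[Algorithmic single-variable connectivity]\label{thm:main}
There is a randomized polynomial-time algorithm with the following property. Suppose
\begin{equation}\label{eq:range}
0\le\alpha\le\frac{2^k}{k}\Bigl(\ln k+\ln\ln k+\gamma_*-\frac1{(\ln\ln k)^{1/16}}\Bigr).
\end{equation}
With probability $1-O_k(n^{-3/2})$, the formula $\Phi$ is satisfiable and both of the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
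\item Given two independent uniform solutions, the algorithm outputs a satisfying path of length $O_k(n)$ between them, with probability $1-e^{-\Omega_k(n)}$ over the solutions and its own randomness.
\item There is a set of solutions of mass $1-e^{-\Omega_k(n)}$ in which any two members are joined, inside the set, by a satisfying path of length $O_k(n)$.
\end{enumerate}
\end{theorem}

Each error term is below $1/n$ for large $n$, so this contains \cite[Theorem~1.1]{WYYZ26}. As there, the exponent of the running time is absolute, and the algorithm returns either a verified path or failure.

\subsection{Comparison with previous results}

Table~\ref{tab} lists the steps that change. No result of~\cite{WYYZ26} is assumed. The only outside tools are standard: Chernoff bounds, McDiarmid's inequality and the local tree limit of a sparse random formula. We do not reprove the theorems of~\cite{WYYZ26} on reconstruction, looseness or shattering.

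\begin{table}[ht]
\centering\small
\begin{tabularx}{\linewidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & In~\cite{WYYZ26} & Here\\
\midrule
Growth below $\gamma_*$ & Fourier drift, critical-point theorem, error amplification bounds & One explicit subsolution (Lemma~\ref{lem:growth})\\
Local update & Three revealing rules and a recursion for the update size & One rule, no size estimate (Lemma~\ref{lem:step})\\
Leaving a ball & Size-normalized flow, path comparison, Cheeger bound & Entropy chain rule (Lemma~\ref{lem:escape})\\
Movable variables & Separate analysis of forcing trees & Corollary of the local update (Theorem~\ref{thm:tree})\\
Repair & Trees, augmenting matchings, tree removal, two-phase routing & Closure and pure literals (Lemma~\ref{lem:repair})\\
\bottomrule
\end{tabularx}
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab}
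\end{table}

The overall plan belongs to~\cite{WYYZ26}: augment the formula, interpolate between the solutions, run coupled stationary walks, and repair twice. We also take several devices from that paper. They are the restriction to clauses with at most two true literals, monotonicity by interpolating Poisson intensities, the scalar and first-moment estimates in Steps~1 and~2 of Lemma~\ref{lem:growth}, the level-set iteration in Lemma~\ref{lem:escape}, and the clause weights in Appendix~\ref{app}.

\subsection{Technical overview}

\paragraph{Interpolation.}
Change $\sigma$ into $\tau$ in $O_k(1)$ blocks. From each intermediate assignment, run a Markov chain on the clauses that it satisfies. A chain that travels far satisfies nearly all the omitted clauses by chance. Chains that share their randomness stay close. It remains to turn these near-solutions into solutions and to connect neighboring ones.

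\paragraph{Local updates and the soft-field recursion.}
Our update resamples the subtree of clauses with at most one true child literal. After convolution with $e^{-|z|}$, its posterior recursion dominates a capped version of the limiting recursion. The resulting order on measures is a form of the degradation order of coding theory~\cite{RU08}. Below $\gamma_*$ we find a bounded subsolution of mass almost $1$. A slight increase of the parameter then makes a distant Gaussian bump grow geometrically, as in subsolution arguments for reaction--diffusion equations~\cite{AW78}.

\paragraph{Escape through entropy.}
A distribution that the updates barely change inherits their local uncertainty. This is the viewpoint of locally stationary distributions~\cite{LMRRW24}. The uncertainty survives when a small random set of variables is revealed. By the chain rule in random order, as in the area theorem~\cite{MMRU09}, it therefore adds up to a large entropy. This bounds the spectral profile~\cite{GMT06} on small sets directly.

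\paragraph{Repair by closure.}
Almost every variable of a terminal state is removed by a few rounds of whitening~\cite{MMW07}. So each clause with a single true literal can point to a variable to be flipped first. Whenever these pointers conflict, we absorb the conflict into a core. Each absorption makes the core denser, so it stays small, as in \L uczak's closure argument~\cite{Luc91}. The pure-literal rule then handles the core.

\section{Preliminaries}

\subsection{Notation and geometry}

Fix the parameters
\[
\eps=\tfrac1{11}(\ln\ln k)^{-1/16},\qquad \rho=e^{-k^{3/4}},\qquad j=\lceil\sqrt k\,\rceil,
\]
and a rational $\lambda$ with
\[
9\eps\le\ln k+\ln\ln k+\gamma_*-\lambda\le10\eps .
\]
Put $m_+=2^k\lambda n/k$. Lemma~\ref{lem:growth} will supply a depth $L\le(\ln\ln k)^2$. Thus $k^{O(L)}=\rho^{-o_k(1)}$.

A formula $\Psi$ is a multiset of clauses, with solution set $\Omega_\Psi$. We identify a clause with its set of variables in expressions such as $C\cap U$. Write $\Psi[x]$ for the clauses satisfied by $x$, and $\Delta(x,y)$ for the set of variables on which $x$ and $y$ differ. Let $\sat_x(C)$ be the set of variables whose literals in $C$ are true under $x$. The clause $C$ \emph{forces} $v$ if $\sat_x(C)=\{v\}$. A variable is \emph{whitened by round} $i\ge1$ if every clause forcing it contains another variable whitened by round $i-1$. No variable is whitened by round $0$.

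Let $B_r(v)$ be the ball of radius $2r$ about $v$ in the factor graph. Call $v$ \emph{$(r,D)$-tame} if $B_r(v)$ is a tree and all its variables have degree at most $D$ in the formula. Deleting clauses preserves tameness. Counting paths gives
\begin{equation}\label{eq:balls}
\begin{gathered}
\text{a tame ball has at most $(kD)^{r+1}$ variables,}\\
\text{and a variable lies in at most $(kD)^{r+1}$ tame balls.}
\end{gathered}
\end{equation}
So adding or deleting one clause affects at most $2k(kD)^{r+1}$ tame balls.

\subsection{Formula laws and local limits}

A \emph{Poisson formula} has $\Pois(m_+)$ independent uniform clauses. Keeping those satisfied by $x$ gives the \emph{planted formula} at $x$. Its local limit is the \emph{planted tree}, built as follows. The root $o$ has a uniform value. Each variable receives $\Pois(2^k\lambda)$ child clauses, each with fair signs and $k-1$ new children of uniform values. Violated clauses are then discarded. In particular, each variable is forced by $\Pois(\lambda)$ of its child clauses.

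Let $\mathcal L_x$ be the subformula of clauses with one or two true literals. Let $\psi\in[0,1]$ be a function of the shape and the literal truth values of a rooted tree of depth at most $L+1$. Put $\psi_v=\psi(B_{L+1}(v))$, with the ball taken in $\mathcal L_x$, if $v$ is $(L+1,k^3)$-tame in $\mathcal L_x$. Otherwise put $\psi_v=0$. Let $\bar\psi$ be the mean of $\psi$ on the corresponding ball about the root of the planted tree.

\begin{lemma}[Local averages]\label{lem:avg}
In the planted formula, $\sum_v\psi_v\ge(\bar\psi-\rho/2)n$ with probability at least $1-e^{-\rho^3n}$.
\end{lemma}
\begin{proof}
In the tree, a variable has a Poisson number of child clauses in $\mathcal L_x$, with mean at most $k^2\lambda$. So the root fails to be tame with probability at most $k^{O(L)}e^{-k^3}\le\rho/8$. Local convergence gives $\E\sum_v\psi_v\ge(\bar\psi-\rho/4)n$.

The number $N$ of clauses in $\mathcal L_x$ is Poisson with mean at most $k^2n$. By~\eqref{eq:balls}, one clause changes $\sum_v\psi_v$ by at most $\Lambda=k^{O(L)}$. Hence the conditional mean given $N$ is $\Lambda$-Lipschitz in $N$. Apply a Chernoff bound to $N$, and McDiarmid's inequality~\cite{McD89} given $N$. A deviation of $\rho n/4$ then has probability at most $3\exp(-\Omega(\rho^2n/(k\Lambda)^2))\le e^{-\rho^3n}$.
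\end{proof}

Call a formula \emph{peelable} if every nonempty $S\subseteq[n]$ with $|S|\le\sqrt\rho\,n$ satisfies
\begin{equation}\label{eq:peel}
\sum_{C:\,|C\cap S|\ge j}|C\cap S|<2|S|.
\end{equation}

\begin{lemma}[Formula regularity]\label{lem:reg}
There is $D=D(k)$ such that a formula with at most $2^kn$ independent uniform clauses has at least $0.9n$ variables that are $(L,D)$-tame, with probability $1-e^{-\Omega_k(n)}$. It is peelable with probability $1-O_k(n^{-2})$.
\end{lemma}
\begin{proof}
Both properties survive clause deletion, so take exactly $2^kn$ clauses. Choose $D$ so that the root of the limiting tree is tame with probability at least $0.95$. The first claim follows from~\eqref{eq:balls} and McDiarmid's inequality.

For the second, let $Y$ be the sum in~\eqref{eq:peel} for a fixed set of size $a=qn$, where $q\le\sqrt\rho$. A clause meets the set in $t$ variables with probability at most $(kq)^t$. Since $kq^{1/4}\le q^{1/5}\le1/2$ and $j\ln(1/\rho)\ge k^{5/4}$,
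\[
\ln\E q^{-3Y/4}\le2^kn\sum_{t\ge j}(kq^{1/4})^t\le2^{k+1}nq^{j/5}\le a .
\]
Some set of size $a$ therefore violates~\eqref{eq:peel} with probability at most $(e/q)^ae^aq^{3a/2}=(e^2\sqrt{a/n})^a$. Only sizes $a\ge j$ can do so, and the sum over these is $O_k(n^{-2})$.
\end{proof}

From now on, \emph{tame} without parameters means $(L,D)$-tame, and $R=(kD)^{L+1}$.

\subsection{Solution counts}

Put $Z=|\Omega_\Phi|$ and $Z_0=2^n(1-2^{-k})^m\exp(-(2/3)^kn)$. The next lemma is proved in Appendix~\ref{app}. It lets us pass from fixed assignments to uniform solutions, following~\cite{AC08}.

\begin{lemma}[Solution counts]\label{lem:count}
In the range~\eqref{eq:range},
\[
\Pr(Z<Z_0)=O_k(n^{-3/2})\qquad\text{and}\qquad\E Z^2\le2Z_0^2\exp(3(2/3)^kn).
\]
\end{lemma}

\section{Soft-field recursion and local updates}

\subsection{The soft-field recursion}

Call a positive measure $\nu$ on $\R$ \emph{admissible} if it is symmetric and $u(\nu):=\int\cosh z\,d\nu$ is finite. Write $|\nu|$ for its mass. Set
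\[
q(z)=\frac{e^z}{2\cosh z},\qquad a(z)=-\tfrac12\ln q(z),\qquad w(z)=2\sqrt{q(z)}\cosh z .
\]

\begin{definition}[Soft-field recursion~\cite{BS20,WYYZ26}]\label{def:rec}
For admissible $\nu$, put
\[
h(\nu)=\int2\bigl(\sqrt{q(z)}+\sqrt{1-q(z)}-1\bigr)\cosh z\,d\nu .
\]
Let $X,X'$ be independent copies of the sum of $a(z)$ over a Poisson process of intensity $w\,d\nu$. Define $\cR_\beta\nu=\beta e^{h(\nu)}\operatorname{Law}(X-X')$. Then $\gamma_*$ is the infimum of those $\gamma$ for which the masses of the iterates $\cR_{e^{-\gamma}}^{\,r}0$ stay bounded.
\end{definition}

\paragraph{Convolution form.}
Put $\varphi(z)=e^{-|z|}$. For a finite measure $\kappa$, write
\[
\exp(\kappa)=\sum_{i\ge0}\frac{\kappa^{*i}}{i!},\qquad
\kappa^\circ=\kappa-\Bigl(\int\varphi\,d\kappa\Bigr)\delta_0 .
\]
If $\kappa$ is positive, then $\exp(\kappa^\circ)$ is a positive measure of mass $e^{\kappa^\circ(\R)}$. Write $\nu\preceq\nu'$ if $\varphi*\nu\le\varphi*\nu'$ pointwise. This order is implied by $\nu\le\nu'$ and is preserved by convolution with a positive measure. It implies $\nu(\R)\le\nu'(\R)$, because $\int\varphi*\nu=2\nu(\R)$.

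For $A\ge0$ and $B>0$, let
\[
J(A,B)=\tfrac12\sqrt{B(A+B)}\,(\delta_s+\delta_{-s}),\qquad s=\tfrac12\ln(1+A/B),
\]
and let $J(A,0)=0$. In this section $t$ stands for $e^{2|z|}-1$ whenever both letters occur in a formula. Direct substitution gives
\begin{equation}\label{eq:J}
\int\varphi\,dJ(A,B)=B,\qquad
\bigl(\varphi*J(A,B)^\circ\bigr)(z)=\tfrac12e^{-|z|}\min\{A,tB\}.
\end{equation}
The jump measure of $X-X'$ is $\kappa_\nu=\int4\cosh y\;J(1-q(y),q(y))\,\nu(dy)$. By the symmetry of $\nu$, it satisfies $\kappa_\nu^\circ(\R)=4\int(\sqrt q-q)\cosh y\,d\nu=h(\nu)$. Hence
\begin{equation}\label{eq:conv}
\cR_\beta\nu=\beta\exp(\kappa_\nu^\circ).
\end{equation}
This measure is admissible, since $u(\kappa_\nu)\le4u(\nu)$. Finally, define
\[
V_\nu(t)=\int\min\{e^{-y},te^y\}\,\nu(dy)=\sqrt t\,(\varphi*\nu)(\tfrac12\ln t).
\]
The function $V_\nu$ is concave and nondecreasing, with $V_\nu(0)=0$, $V_\nu\le u(\nu)$ and $V_\nu(1/t)=V_\nu(t)/t$. For admissible measures, $\nu\preceq\nu'$ is equivalent to $V_\nu\le V_{\nu'}$. By~\eqref{eq:J},
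\begin{equation}\label{eq:V}
(\varphi*\kappa_\nu^\circ)(z)=e^{-|z|}V_\nu(t).
\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $\kappa,\kappa'$ be finite positive measures and let $\nu,\nu'$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\kappa^\circ\preceq\kappa'^\circ$, then $\exp(\kappa^\circ)\preceq\exp(\kappa'^\circ)$.
\item If $\nu\preceq\nu'$, then $\cR_\beta\nu\preceq\cR_\beta\nu'$ and $0\le h(\nu')-h(\nu)\le|\nu'|-|\nu|$.
\item $\nu^\circ\preceq\kappa_\nu^\circ$.
\item $0\le\gamma_*\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Along $\kappa_s=(1-s)\kappa+s\kappa'$, the derivative of $\varphi*\exp(\kappa_s^\circ)$ is $\exp(\kappa_s^\circ)*\varphi*(\kappa'^\circ-\kappa^\circ)\ge0$.

(ii) The first claim follows from~\eqref{eq:conv}, \eqref{eq:V} and (i). For the second, integrate $\varphi*\nu$ and~\eqref{eq:V}, and use $V_\nu(1/t)=V_\nu(t)/t$:
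\[
|\nu|=\frac12\int_1^\infty\frac{V_\nu(t)}{t^{3/2}}\,dt,\qquad
h(\nu)=\frac12\int_0^\infty\frac{V_\nu(t)}{(1+t)^{3/2}}\,dt
=\frac12\int_1^\infty\frac{1+t^{3/2}}{(1+t)^{3/2}}\cdot\frac{V_\nu(t)}{t^{3/2}}\,dt .
\]
The extra factor in the last integral lies in $[2^{-1/2},1]$.

(iii) We have $(\varphi*\nu^\circ)(z)=e^{-|z|}(V_\nu(t+1)-V_\nu(1))$, and $V_\nu$ is subadditive.

(iv) By the same factor, $\beta e^{|\nu|/\sqrt2}\le|\cR_\beta\nu|\le\beta e^{|\nu|}$. So the masses stay below $1$ when $\beta\le1/e$, and diverge when $\beta\ge1$.
\end{proof}

The next lemma is all that we need about the recursion. Put $\beta_1=e^{6\eps-\gamma_*}$.

\begin{lemma}[Growth below $\gamma_*$]\label{lem:growth}
For some $L\le(\ln\ln k)^2$ there are admissible measures $\zeta_0=0,\zeta_1,\dots,\zeta_{L-1}$ with
\[
u(\zeta_r)\le\eps\lambda\quad\text{and}\quad\zeta_{r+1}\preceq\cR_{\beta_1}\zeta_r\quad(r<L-1),
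\qquad V_{\zeta_{L-1}}(1)\ge\lambda^3 .
\]
\end{lemma}
\begin{proof}
Note that $\ln\lambda=\Theta(\eps^{-16})$. Put $\beta_0=e^{\eps-\gamma_*}$ and $\cR=\cR_{\beta_0}$.

\emph{Step 1: reaching mass $1-\eps$.}
Let $\nu_r=\cR^r0$ and $M_r=|\nu_r|$. By Lemma~\ref{lem:comp} and the definition of $\gamma_*$, the $\nu_r$ increase in the order $\preceq$ and $M_r\uparrow\infty$. The quantity
\[
\ln M_{r+1}-M_r=\ln\beta_0+h(\nu_r)-|\nu_r|
\]
is nonincreasing in $r$. It exceeds $-1$ at the last $r$ with $M_r\le1$. So $M_{r+1}\ge e^{M_r-1}$ whenever $M_r\le1$. Since $e^{-2x}\ge\frac{1-x}{1+x}$, induction gives $M_r\ge r/(r+2)$. Hence the first $r_0$ with $M_{r_0}\ge1-\eps$ satisfies $r_0\le3/\eps$. Also $M_{r_0}\le e\beta_0\le3$.

\emph{Step 2: a bounded subsolution.}
Put $T=\eps^{-4}$. Let $\pi\nu$ be obtained by moving the mass at each $|z|>T$ to the nearer end of $[-T,T]$ and multiplying it by $e^{T-|z|}$. For symmetric $\nu$,
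\[
(\varphi*\pi\nu)(z)=e^{-(|z|-T)_+}(\varphi*\nu)(\min\{|z|,T\}).
\]
So $\pi$ preserves $\preceq$, and $\pi\nu\preceq\nu$. Define $\eta_0=0$ and $\eta_{r+1}=\pi\cR\eta_r$. By induction, $\eta_r\preceq\nu_r$ and $\eta_r\preceq\eta_{r+1}\preceq\cR\eta_r$.

For $z\ge0$ we have $a(-z)=z+a(z)$ and $a(z)\le e^{-2z}/2$. With $w(z)=\sqrt{1+e^{2z}}$, this gives $w(z)a(z)+w(-z)a(-z)\le z+2$. So $\E|X-X'|\le\int(|z|+2)\,d\nu$ in Definition~\ref{def:rec}. Put $I_0=d_0=0$, $I_{r+1}=\int|z|\,d(\cR\eta_r)$ and $d_r=M_r-|\eta_r|$. For $r<r_0$,
\[
I_{r+1}\le M_{r+1}(I_r+2),\qquad d_{r+1}\le M_{r+1}d_r+I_{r+1}/T .
\]
In the second bound, Lemma~\ref{lem:comp}(ii) gives $|\cR\eta_r|\ge M_{r+1}e^{-d_r}$, and Markov's inequality bounds the mass lost to $\pi$. The factors $M_{r+1}$ are below $1$, except that the last is at most $3$. Thus $I_r\le6r$ and $d_{r_0}\le18r_0^2/T\le\eps$. The measure $\eta=\eta_{r_0}$ therefore satisfies
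\begin{equation}\label{eq:seed}
\operatorname{supp}\eta\subseteq[-T,T],\qquad1-2\eps\le|\eta|\le3,\qquad\eta\preceq\cR\eta .
\end{equation}
Take $\zeta_r=\eta_r$ for $r\le r_0$. These have $u(\zeta_r)\le3e^T=\lambda^{o_k(1)}$.

\emph{Step 3: growing a distant bump.}
Let $\xi$ be the even mixture of the two Gaussian laws with means $\pm\frac13\ln\lambda$ and variance $\eps^{-9}$. Since $\eps^{-9}=o(\ln\lambda)$,
\[
\int\varphi\,d\xi\le\lambda^{-1/3+o_k(1)},\qquad u(\xi)\le\lambda^{1/3+o_k(1)} .
\]
A Gaussian density $g$ with this variance satisfies $g(z+y)+g(z-y)\ge2e^{-\eps^9y^2/2}g(z)$. By~\eqref{eq:seed} and symmetry,
\[
\eta*\xi\ge(1-2\eps)e^{-\eps/2}\xi\ge e^{-3\eps}\xi .
\]
Let $0\le\theta\le\lambda^{1/4}$. Then $u(\eta+\theta\xi)\le\eps\lambda$ and $\theta\int\varphi\,d\xi\le\eps$. The map $\nu\mapsto\kappa_\nu^\circ$ is linear, so~\eqref{eq:seed} and Lemma~\ref{lem:comp}(i),(iii) give
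\begin{equation}\label{eq:bump}
\cR_{\beta_1}(\eta+\theta\xi)=e^{5\eps}\,\cR\eta*\exp(\theta\kappa_\xi^\circ)
\succeq e^{5\eps}\eta*\exp(\theta\xi^\circ)
\succeq e^{4\eps}\eta*\exp(\theta\xi).
\end{equation}
Keeping two terms of the series, the right side is at least $e^{4\eps}\eta+e^\eps\theta\xi$. Moreover $(e^{4\eps}-1)\eta\succeq\xi/\lambda$, because $\varphi*\eta\ge\frac12e^{-T}\varphi$ and $\varphi*\xi\le2u(\xi)\varphi$. Hence
\[
\cR_{\beta_1}(\eta+\theta\xi)\succeq\eta+(e^\eps\theta+1/\lambda)\xi .
\]
We continue the sequence $\zeta_r$ with measures $\eta+\theta\xi$. It passes from $\theta=0$ to $\theta=\lambda^{1/4}$ in $O(\eps^{-1}\ln\lambda)$ steps.

By~\eqref{eq:bump} we may end with $\zeta_{L-1}=\eta*\exp(\lambda^{1/4}\xi)$. This measure has mass at least $\frac12e^{\lambda^{1/4}}$. After normalization its second moment is at most $T^2+\lambda^{1/4}(\ln\lambda)^2$. Jensen's inequality gives $V_{\zeta_{L-1}}(1)=\int\varphi\,d\zeta_{L-1}\ge\lambda^3$. In total $L=O(\eps^{-1}\ln\lambda)\le(\ln\ln k)^2$.
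\end{proof}

\subsection{Local update on trees}

Let $x$ satisfy a formula in which $B_L(v)$ is a tree, rooted at $v$. A clause of this tree is \emph{light} if at most one of its $k-1$ child literals is true.

\begin{definition}[Light tree and cell]
The \emph{light tree} of $x$ at $v$ is the part of $B_L(v)$ reached from $v$ through light clauses. Its \emph{interior} is the set of its variables of depth less than $L$. The \emph{cell} of $x$ at $v$ consists of the assignments that agree with $x$ off the interior and keep every clause of the light tree satisfied and light.
\end{definition}

Consider a clause that meets the interior but is not in the light tree. It has two true child literals, and both lie outside the light tree. So every member of the cell is a solution with the same light tree. Thus \emph{the cells at $v$ partition the solutions}. The light tree uses only clauses of $\mathcal L_x$.

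Write $\err(Y_v\mid\cdot)$ for the least probability of error in guessing the bit $Y_v$ from the given data. Let $S$ contain each variable other than $v$ independently with probability $\eps$. We call the variables of $S$ \emph{pinned}. Define
\[
\phi_v(x)=\E_S\,\err(Y_v\mid Y_S),\qquad Y\text{ uniform on the cell of $x$ at }v .
\]

\begin{theorem}[Local update on a tree]\label{thm:tree}
In the planted tree, $\E\phi_o\ge0.45$. The root is whitened by round $L+1$ with probability at least $1-\lambda2^{1-k}$.
\end{theorem}

Observe the signed light tree to depth $r$, the values at depth $r$, and the pinned variables in it with their values. Let $Q_r$ be the conditional probability that $x_o=1$. Its law is symmetric about $1/2$. Put $f(Q)=2\sqrt{Q(1-Q)}$, and define an admissible measure $\widehat\nu_r$ by
\[
\int g\,d\widehat\nu_r=(k-1)\lambda\,\E\Bigl[f(Q_r)\,g\Bigl(\tfrac12\ln\tfrac{Q_r}{1-Q_r}\Bigr);\ 0<Q_r<1\Bigr].
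\]
Thus $\widehat\nu_0=0$. Put $\beta=(k-1)\lambda e^{-\lambda}$. The choice of $\lambda$ gives $\beta\ge e^{3\eps}\beta_1$.

\begin{lemma}[One-step update]\label{lem:step}
We have $\widehat\nu_{r+1}=\beta\exp(\kappa^\circ)$ for a finite positive measure $\kappa$ with
\begin{equation}\label{eq:step}
(\varphi*\kappa^\circ)(z)\ge\lambda e^{-|z|}\Bigl(1-\exp\bigl(-(1-\eps)V_{\widehat\nu_r}(t)/\lambda\bigr)\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Consider a child clause of the root before any clause is discarded. Record its signs and the depth-$r$ observations of its children, including their pins. Let $q_i$ be the conditional probability that the $i$th child literal is true. The $q_i$ are i.i.d.\ with mean $1/2$. A pinned child has $q_i\in\{0,1\}$, so the definition of $\widehat\nu_r$ gives
\begin{equation}\label{eq:child}
2\,\E\min\{1-q_i,tq_i\}=\frac{(1-\eps)V_{\widehat\nu_r}(t)}{(k-1)\lambda}.
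\end{equation}
The conditional probabilities of no true child literal and of exactly one are
\[
A=\prod_i(1-q_i),\qquad B=\sum_iq_i\prod_{l\ne i}(1-q_l).
\]
Given $x_o=b$, the records of the satisfied light clauses form a Poisson process. Relative to the law of one record, its intensity is $2^k\lambda(A+B)$ if $b$ makes the root literal true, and $2^k\lambda B$ otherwise. For either $b$ the total intensity is $\lambda+2^k\lambda\E B$, since $\E A=2^{1-k}$.

Let $p_0,p_1$ be the densities of these two processes. By Bayes' rule, $\widehat\nu_{r+1}$ is $(k-1)\lambda$ times the image of $\sqrt{p_0p_1}$ under $\frac12\ln(p_1/p_0)$. The first expression is a product over clauses and the second is a sum. So, with $\kappa=2^k\lambda\,\E J(A,B)$, equation~\eqref{eq:J} gives
\[
\widehat\nu_{r+1}=(k-1)\lambda\,e^{-\lambda-2^k\lambda\E B}\exp(\kappa)=\beta\exp(\kappa^\circ),\qquad
(\varphi*\kappa^\circ)(z)=2^{k-1}\lambda e^{-|z|}\,\E\min\{A,tB\}.
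\]
Now use the inequality
\[
\min\{A,tB\}\ge A-\prod_i(1-q_i-tq_i)_+ .
\]
It is trivial when $A=0$. Otherwise, after division by $A$, it is the union bound $\min\{1,\sum_is_i\}\ge1-\prod_i(1-s_i)_+$ with $s_i=tq_i/(1-q_i)$. By independence,
\[
2^{k-1}\E\min\{A,tB\}\ge1-\bigl(1-2\,\E\min\{1-q_1,tq_1\}\bigr)^{k-1}.
\]
Substituting~\eqref{eq:child} gives~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We claim that $\widehat\nu_r\succeq e^{3\eps}\zeta_r$ for all $r\le L-1$. This holds for $r=0$. Suppose it holds for some $r<L-1$. Then $(1-\eps)V_{\widehat\nu_r}\ge(1+\eps)V_{\zeta_r}$ and $V_{\zeta_r}\le\eps\lambda$. Since $1-e^{-(1+\eps)s}\ge s$ for $0\le s\le\eps$, equations~\eqref{eq:step} and~\eqref{eq:V} give $\kappa^\circ\succeq\kappa_{\zeta_r}^\circ$. By Lemma~\ref{lem:comp}(i), $\widehat\nu_{r+1}\succeq\cR_\beta\zeta_r\succeq e^{3\eps}\zeta_{r+1}$. This proves the claim.

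By concavity, $(1-\eps)V_{\widehat\nu_{L-1}}(t)\ge\lambda^3\min\{t,1\}$. Integrate~\eqref{eq:step} for the last step, using $t\ge2|z|$:
\[
\lambda-\kappa^\circ(\R)\le\lambda\int_0^\infty e^{-z}e^{-\lambda^2\min\{2z,1\}}\,dz\le\frac1\lambda .
\]
So $\E f(Q_L)=e^{\kappa^\circ(\R)-\lambda}\ge e^{-1/\lambda}$. Since $(2Q-1)^2=1-f(Q)^2$, we get $\E|2Q_L-1|\le\sqrt{2/\lambda}$.

Every satisfied light clause has the same intensity, and the total intensity at a variable does not depend on its value. Hence, given the signed light tree and its depth-$L$ values, the interior values are uniform on the cell. It follows that $\E\phi_o=\E\min\{Q_L,1-Q_L\}\ge0.45$.

For whitening, suppose $y$ is in the cell of $x$ and changes a variable $u$ of depth $L-i$. Every child clause forcing $u$ is light, so $y$ changes one of its children. That child is not forced by its parent clause. By induction on $i$, the variable $u$ is whitened by round $i$ in its own subtree. Thus the root is whitened by round $L$ with probability at least $\Pr(\phi_o>0)\ge1/2$. Finally, $\Pois(\lambda)$ clauses force the root, and each has $k-1$ independent child subtrees. The expected number of these clauses with no child whitened by round $L$ is at most $\lambda2^{1-k}$.
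\end{proof}

\subsection{Extending to locally tree-structured formulas}

Fix a formula $\Psi$. At a variable that is not tame, let all cells be singletons, so that $\phi_v=0$. One step of the \emph{block dynamics} on $\Omega_\Psi$ picks a uniform $v\in[n]$ and moves to a uniform member of the current cell at $v$. Its transition matrix is $P=\frac1n\sum_vP_v$, where $P_v$ is the orthogonal projection that averages over the cells at $v$. So $P$ is symmetric and $0\le P\le I$.

Each step can be made by at most $R$ satisfying flips. Indeed, let $x\ne y$ lie in one cell, and suppose that every $u\in\Delta(x,y)$ is forced under $x$ by a clause $C_u$. These clauses are distinct. Each contains a second variable of $\Delta(x,y)$, because $y$ satisfies it. This creates a cycle in the tree $B_L(v)$. So some variable of $\Delta(x,y)$ can be flipped. The same argument then applies to the new solution and $y$.

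\begin{lemma}[Escape from small sets]\label{lem:escape}
Let $\Omega^*=\{x\in\Omega_\Psi:\sum_v\phi_v(x)\ge n/4\}$. For every starting point $X_0$ and every set $H$ with $|H|\le e^{\eps n/16}$, the block dynamics satisfies
\[
\Pr(X_n\in H\text{ and }X_0,\dots,X_n\in\Omega^*)\le2e^{-\eps n/32}.
\]
\end{lemma}
\begin{proof}
Norms are taken with respect to counting measure. Put
\[
\mathcal E(g)=\langle g,(I-P)g\rangle=\frac1n\sum_v\|g-P_vg\|_2^2=\frac12\sum_{x,y}P(x,y)(g(x)-g(y))^2,
\qquad\theta=e^{-\eps n/8}.
\]
We first show that
\begin{equation}\label{eq:FK}
\mathcal E(g)\ge\|g\|_2^2/256\qquad\text{if $g$ is supported on at most $1/\theta$ points of }\Omega^* .
\end{equation}
Normalize $\|g\|_2=1$. Let $X$ have law $g^2$, and let $Y$ have law $P_v(g^2)$. The function $(P_vg)^2$ is constant on cells and $P_v$ contracts $\ell^1$. So the total variation distance between $X$ and $Y$ is at most
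\[
\|g^2-(P_vg)^2\|_1\le2\|g-P_vg\|_2 .
\]
Revealing the cell of $Y$ can only help in guessing $Y_v$. Therefore
\[
\E_S\,\err(X_v\mid X_S)\ge\E\phi_v(X)-2\|g-P_vg\|_2 .
\]
Give the variables independent uniform labels in $[0,1]$, and apply the chain rule for entropy in the order of the labels. With probability $\eps$ the label of $v$ is at most $\eps$. In that case its predecessors lie in the set of other variables with labels at most $\eps$. This set has the law of $S$ and is independent of the label of $v$. The conditional entropy of a bit is at least its guessing error, so
\[
\frac{\eps n}8\ge\operatorname{Entropy}(X)\ge\eps\sum_v\E_S\,\err(X_v\mid X_S)\ge\eps n\Bigl(\frac14-2\sqrt{\mathcal E(g)}\Bigr).
\]
This proves~\eqref{eq:FK}.

Now let $f_i(y)=\Pr(X_i=y\text{ and }X_0,\dots,X_i\in\Omega^*)$ and $g=(f_i-\theta)_+$. Since $\|f_i\|_1\le1$, the bound~\eqref{eq:FK} applies to $g$, and $\|g\|_2^2\ge\|f_i\|_2^2-2\theta$. Also $\mathcal E(f_i)\ge\mathcal E(g)$. Hence
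\[
\|f_{i+1}\|_2^2\le\|Pf_i\|_2^2\le\|f_i\|_2^2-\mathcal E(f_i)\le\|f_i\|_2^2-\frac{\|f_i\|_2^2-2\theta}{256}.
\]
Thus $\|f_n\|_2^2\le2\theta+e^{-n/256}\le3\theta$. Cauchy--Schwarz on $H$ finishes the proof.
\end{proof}

\section{Proof of single-variable connectivity}

\subsection{Path construction and correctness of \texorpdfstring{$\mathsf{Connect}$}{Connect}}

We first isolate the property of an assignment that makes repair possible.

\begin{definition}[Shallow pair]\label{def:shallow}
An assignment $x$ and a \emph{level} function $\ell:[n]\to\{0,\dots,L+1\}$ form a \emph{shallow pair} for a formula if the following hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item At most $2k\rho n$ variables have level $0$. They include all variables of all clauses violated by $x$. Every clause that forces a variable of positive level contains a variable of smaller level.
\item Every $U$ with $\rho n\le|U|\le\sqrt\rho\,n$ satisfies
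\[
\sum_{C:\ C\cap U\ne\varnothing,\ \sat_x(C)\subseteq U}\Bigl(|C\cap U|-1+\frac1k\Bigr)\le(1+k^{-2/3})|U| .
\]
\end{enumerate}
\end{definition}

Shallowness is preserved when clauses are deleted.

\paragraph{The algorithm $\mathsf{Connect}(\sigma,\tau)$.}
Let $b=b(k)$ be a constant chosen below.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \emph{Augmentation.} Sample a Poisson formula $\Phi_\aux$. Among its clauses satisfied by both $\sigma$ and $\tau$, replace the first $m$ (or all, if there are fewer) by the clauses of $\Phi$ in order. Call the result $\Phi_+$. Fail if there were fewer than $m$, or if $|\Phi|+|\Phi_\aux|>2^kn$.
\item \emph{Interpolation.} Split $[n]$ into $b$ fixed blocks of size at most $2n/b$. For $0\le i\le b$, let $z_i$ equal $\tau$ on the first $i$ blocks and $\sigma$ elsewhere.
\item \emph{Coupled walks.} Run $n$ steps of the block dynamics on $\Phi_+[z_i]$ from $z_i$, ending at $x_i$. All walks share their randomness. At each step they use the same root and the same uniform integer in $[(2^R)!]$, which selects a member of the cell by its lexicographic rank modulo the cell size.
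\item \emph{Levels.} Let $\ell_i(v)$ be the first round by which $v$ is whitened in $\Phi_+[z_i]$ under $x_i$. Set $\ell_i(v)=0$ instead if $v$ is not whitened by round $L+1$, or if $v$ lies in a clause of $\Phi_+\setminus\Phi_+[z_i]$ with at most one true literal under $x_i$.
\item \emph{Repair.} Put $y_0=x_0$ and $y_b=x_b$. For $0<i<b$, let $y_i=\mathsf{Repair}(x_i,\ell_i,\varnothing)$. For $0\le i<b$, join $y_i$ to $y_{i+1}$ through $\mathsf{Repair}(x_i,\ell_i,W_i)$, where $W_i=\Delta(x_i,y_i)\cup\Delta(x_i,y_{i+1})$.
\item \emph{Output.} Concatenate the walk from $\sigma$, these $b$ paths, and the reversed walk from $\tau$. Verify the result and return it, or fail.
\end{enumerate}

The analysis rests on three lemmas, proved in Sections~\ref{sec:walks} and~\ref{sec:repair}.

\begin{lemma}[Terminal states]\label{lem:terminal}
Fix $z$ and let $\Phi_+$ be a Poisson formula. Construct $(x,\ell)$ from $z$ by steps \textup{(3)} and \textup{(4)}. With probability $1-O(n)e^{-\rho^3n}$, either $\Phi_+$ has fewer than $0.9n$ tame variables or $(x,\ell)$ is shallow for $\Phi_+$.
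\end{lemma}

\begin{lemma}[Stability]\label{lem:stable}
Let $z\in\Omega_\Psi$ and $z'\in\Omega_{\Psi'}$. Suppose that a set of at most $s$ variables contains $\Delta(z,z')$ and all clauses on which $\Psi$ and $\Psi'$ differ. After $n$ coupled steps, the walks from $z$ and $z'$ differ on at most $2^{17R^2}s$ variables, with probability $1-O_k(1)e^{-\Omega_k(s)}$.
\end{lemma}

\begin{lemma}[Correctness of $\mathsf{Repair}$]\label{lem:repair}
Let $\Phi$ be peelable, let $(x,\ell)$ be shallow for $\Phi$, and let $|W|\le\rho^{2/3}n$. Then $\mathsf{Repair}(x,\ell,W)$ finds a solution $y$ with
\[
|\Delta(x,y)|\le\rho^{-1/10}(|W|+\rho n).
\]
It also joins any solution that agrees with $x$ outside $W$ to $y$, by a satisfying path of length at most $n$. It runs in $O_k(n^2)$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $b$ so that $2^{17R^2}k^22^{k+3}/b\le\rho$. Let $\mathcal G$ be the event that $Z\ge Z_0$ and $\Phi$ is peelable. By Lemmas~\ref{lem:reg} and~\ref{lem:count}, $\Pr(\mathcal G)=1-O_k(n^{-3/2})$. On $\mathcal G$, draw independent uniform solutions $\sigma,\tau$ and consider four events:
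\begin{enumerate}[label=\textup{(\alph*)}]
\item step (1) does not fail;
\item $\Phi\cup\Phi_\aux$ has at least $0.9n$ tame variables, and each block meets at most $k2^{k+2}n/b$ of its clauses;
\item $|\Delta(x_i,x_{i+1})|\le\rho n$ for every $i<b$;
\item every pair $(x_i,\ell_i)$ is shallow for $\Phi_+$.
\end{enumerate}

Suppose all four hold. Then $\Phi\subseteq\Phi_+[\sigma]\cap\Phi_+[\tau]$. So the first and last walks are satisfying paths for $\Phi$, each of at most $Rn$ flips. Every pair is shallow for $\Phi$, and Lemma~\ref{lem:repair} gives $|\Delta(x_i,y_i)|\le\rho^{9/10}n$. Hence $|W_i|\le3\rho^{9/10}n\le\rho^{2/3}n$. By the same lemma, $y_i$ and $y_{i+1}$ are joined through a common solution. The whole path has length at most $2(R+b)n$.

We now bound the failure probabilities. Given $\Phi,\sigma,\tau$, the number of clauses of $\Phi_\aux$ satisfied by both solutions is Poisson. Its mean is at least $(1-2^{1-k})m_+\ge m+n$. So (a) fails with probability $e^{-\Omega_k(n)}$. Event (b) does not involve $\sigma$ or $\tau$. By Lemma~\ref{lem:reg} and a Chernoff bound, it also fails with probability $e^{-\Omega_k(n)}$.

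The formulas $\Phi_+[z_i]$ and $\Phi_+[z_{i+1}]$ differ only in clauses that meet block $i+1$. Given (b), Lemma~\ref{lem:stable} applies with $s=k^22^{k+3}n/b$. So (c) fails with probability $e^{-\Omega_k(n)}$.

Let $\mathcal B$ be the event that $\Phi_+$ has at least $0.9n$ tame variables but (d) fails. If (b) holds and (d) fails, then $\mathcal B$ occurs. Fix assignments $\sigma,\tau$ and condition on both satisfying $\Phi$. The clauses of $\Phi$ are then independent and uniform among those satisfied by both. So the replacement in step (1) does not change the law, and $\Phi_+$ is exactly a Poisson formula. Lemma~\ref{lem:terminal} bounds the conditional probability of $\mathcal B$ by $e^{-\rho^4n}$. For uniform solutions, Lemma~\ref{lem:count} now gives
\[
\Pr(\mathcal G\cap\mathcal B)\le Z_0^{-2}\sum_{\sigma,\tau}\Pr(\sigma,\tau\in\Omega_\Phi)\,e^{-\rho^4n}
=\frac{\E Z^2}{Z_0^2}\,e^{-\rho^4n}\le e^{-\rho^4n/2}.
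\]
Thus the probability that $\mathcal G$ holds and the algorithm fails is $e^{-\Omega_k(n)}$. Markov's inequality over $\Phi$ proves (i).

Every verified path has length at most $2(R+b)n$. Averaging over $\sigma$ gives a solution whose ball of this radius in the flip graph has mass $1-e^{-\Omega_k(n)}$. Shortest paths to the center stay in the ball. This proves (ii).

A block update takes $O_k(1)$ operations, so the algorithm uses $O_k(n^2)$ in all. Its random draws can be simulated with fair bits in polynomial time, to total variation error $2^{-n}$.
\end{proof}

\subsection{Coupled block dynamics}\label{sec:walks}

\begin{proof}[Proof of Lemma~\ref{lem:terminal}]
Switching a variable together with its literal signs preserves all the laws involved. So we may take $z$ uniform. Put $\Psi=\Phi_+[z]$. The probability of a given $\Psi$ is the same for every $z$ that satisfies it, so $z$ is uniform on $\Omega_\Psi$ given $\Psi$. The dynamics is symmetric. Therefore, at every time $i$, the state $X_i$ is uniform on $\{0,1\}^n$, and given $X_i$ the formula $\Psi$ is planted at $X_i$. Write $x=X_n$.

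\emph{The walk travels far.}
Apply Lemma~\ref{lem:avg} at each $X_i$, with $\psi$ the function $\phi$ of the light tree. By Theorem~\ref{thm:tree}, $\sum_v\psi_v\ge0.4n$ at all times, except with probability $(n+1)e^{-\rho^3n}$. At a variable that is tame in $\Psi$ we have $\phi_v\ge\psi_v$. So if $\Phi_+$ has $0.9n$ tame variables, the walk stays in $\Omega^*$. The Hamming ball of radius $k^{-1/8}n$ about $z$ has at most $e^{\eps n/16}$ points. By Lemma~\ref{lem:escape}, we then have $|\Delta(z,x)|\ge k^{-1/8}n$, except with further probability $2e^{-\eps n/32}$.

\emph{Property \textup{(S1)}.}
Given $z$, $\Psi$ and the walk, the omitted clauses are $\Pois(\lambda n/k)$ independent uniform clauses violated by $z$. Under $x$, their true literals are those on $\Delta(z,x)$. When the walk has traveled far, the number of them with at most one true literal is therefore Poisson with mean at most
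\[
\lambda n(1-k^{-1/8})^{k-1}\le\rho n/e^2 .
\]
It exceeds $\rho n$ with probability at most $e^{-\rho n}$. Next apply Lemma~\ref{lem:avg} at $x$, with $\psi$ the indicator of being whitened by round $L+1$. By Theorem~\ref{thm:tree}, at most $\rho n$ variables are not so whitened, except with probability $e^{-\rho^3n}$. Hence at most $(k+1)\rho n$ variables have level $0$.

A violated clause is omitted, so its variables have level $0$. A clause forcing a variable of positive level must belong to $\Psi$. It then contains a variable whitened earlier, and that variable has smaller level.

\emph{Property \textup{(S2)}.}
We can realize the omitted clauses inside a Poisson formula $G$ that is independent of $z$, $\Psi$ and the walk. It suffices to prove (S2) for $\Psi\cup G$. Given $x$, this is a Poisson process of clauses with at most twice the intensity of a Poisson formula.

Fix $U$ of size $qn$, with $\rho\le q\le\sqrt\rho$, and let $Y$ be the sum in (S2). The clauses in this sum with $|C\cap U|=t$ have expected number at most
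\[
2m_+(kq)^t2^{t-k}=\frac{2\lambda n}k(2kq)^t .
\]
Take $\theta=1/(4kq)$, so that $1\le\theta^{1/k}\le e$. Then
\[
\ln\E\theta^Y\le\frac{2\lambda n}k\sum_{t\ge1}(2kq)^t\,e\,\theta^{t-1}=8e\lambda|U| .
\]
So (S2) fails for some set of this size with probability at most
\[
\Bigl[\frac eq\,e^{8e\lambda}(4kq)^{1+k^{-2/3}}\Bigr]^{qn}
\le\bigl[k^{O(1)}e^{-k^{1/12}/2}\bigr]^{qn}\le e^{-2qn}.
\]
The sum over sizes is at most $e^{-\rho n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $I$ start as the given set, and add to it every variable on which the walks come to differ. Suppose the root is tame in one formula and its ball there avoids $I$. Then the root is tame in both, with the same ball and the same values, so both walks make the same move. If the root is tame in neither formula, neither walk moves. By~\eqref{eq:balls}, a step therefore enlarges $I$ with probability at most $2R|I|/n$, and by at most $2R$ variables.

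Divide time into at most $17R^2$ epochs of at most $n/(16R^2)$ steps. Suppose $|I|\le s'$ at the start of an epoch, where $s'\ge s$. Until $|I|$ exceeds $2s'$, the number of enlargements in the epoch is dominated by a binomial variable of mean at most $s'/(4R)$. Exceeding $2s'$ needs more than $s'/(2R)$ enlargements, which has probability at most $e^{-s'/(12R)}$. So the bound on $|I|$ at most doubles in each epoch, with the stated probability.
\end{proof}

\subsection{Correctness of \texorpdfstring{$\mathsf{Repair}$}{Repair}}\label{sec:repair}

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
All forcing is under $x$. For each clause $C$ that forces a variable, let its \emph{pointer} $p(C)$ be one of its other variables of least level. The literal of $p(C)$ is false under $x$.

\emph{The closure.}
We maintain a \emph{core} $K\subseteq[n]$ and a collection $\mathcal C$ of \emph{settled} clauses. Every settled clause satisfies
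\[
\sat_x(C)\subseteq K\qquad\text{and}\qquad|C\cap K|\ge j .
\]
Initially $K=K_0:=W\cup\ell^{-1}(0)\cup[\lceil\rho n\rceil]$, and the settled clauses are those violated by $x$.

Draw an arc $v\to p(C)$ for each unsettled clause $C$ that forces $v$. Let $F$ be the set of variables outside $K$ that are reachable from $K$. Take a breadth-first search forest from $K$. For $u\in F$, let $C_u$ be the clause of the forest arc into $u$. By (S1), levels are positive on $F$ and decrease along arcs leaving a variable of $F$. So each forest path contains at most $L+1$ variables of $F$.

A \emph{conflict} is an unsettled clause $C$ with $\sat_x(C)\subseteq K\cup F$ such that either
\[
|\sat_x(C)|\ge2,\qquad\text{or}\qquad|\sat_x(C)|=1\ \text{ and }\ p(C)\in K .
\]
While a conflict $C$ exists, absorb it as follows. Let $N=\sat_x(C)$ in the first case, and $N=\sat_x(C)\cup\{p(C)\}$ in the second. Thus $|N|\ge2$. Let $A$ be the set of variables of $F$ on the forest paths from $K$ to $N$. Add $A$ to $K$, and settle $C$ and all $C_u$ with $u\in A$. Then pad each newly settled clause by adding its variables to $K$ until it has at least $j$ there. Recompute $F$ and the forest. Each absorption settles a new clause, so there are at most $m$ of them.

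\emph{The core stays small.}
Consider
\[
\Pi=\sum_{C\in\mathcal C}(|C\cap K|-1)-|K| .
\]
Initially $\Pi\ge-|K_0|$. In an absorption, the clauses $C$ and $C_u$ are distinct, since each $C_u$ forces a variable and has its pointer outside the old core. Each $C_u$ has two variables in $K\cup A$, which pays for the new variable $u$. The clause $C$ adds at least $|N|-1$. Padding does not decrease $\Pi$. So $\Pi$ grows by at least $|N|-1$. Meanwhile $|K|$ grows by at most
\[
j(|A|+1)\le j(L+2)|N|\le\tfrac12k^{2/3}(|N|-1)\le k^2 .
\]
Hence $\Pi\ge2k^{-2/3}(|K|-|K_0|)-|K_0|$ at all times. As long as $|K|\le\sqrt\rho\,n$, property (S2) gives $\Pi\le k^{-2/3}|K|$, and therefore $|K|\le k|K_0|$. Since $k|K_0|+k^2\le\sqrt\rho\,n$, this bound holds throughout.

By (S2), at most $2k|U|$ clauses force variables of any set $U$ in its size range. Apply this to the successive layers of the search. The final sets satisfy
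\[
|K\cup F|\le(3k)^{L+1}|K|\le(3k)^{L+3}(|W|+\rho n)\le\rho^{-1/10}(|W|+\rho n).
\]
The right side is less than $\sqrt\rho\,n$, so (S2) applies at every layer.

\emph{The solution.}
No conflict remains. So every unsettled clause either has a true literal outside $K\cup F$, or forces a variable of $K\cup F$ and has its pointer in $F$.

Take any nonempty collection of settled clauses, and let $S$ be the set of its variables in $K$. By~\eqref{eq:peel}, some variable of $S$ lies in exactly one clause of the collection. We can therefore list the settled clauses as $C^1,C^2,\dots$, with variables $v_i\in C^i\cap K$ that occur in no later clause of the list. Obtain $y$ from $x$ by flipping $F$ and setting each $v_i$ to satisfy $C^i$. Then $y$ satisfies every settled clause. It satisfies every unsettled clause by a variable outside $K$. Also $\Delta(x,y)\subseteq K\cup F$.

\emph{The path.}
Let $x'$ be a solution that agrees with $x$ outside $W\subseteq K$. First flip the variables of $F$ in order of increasing level. Every clause stays satisfied:
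\begin{itemize}
\item a clause with an $x$-true literal outside $K\cup F$ keeps that literal;
\item a clause with $\sat_x(C)\subseteq K$ is satisfied under $x'$ by a variable of $K$, which has not moved;
\item any other clause forces a variable of $F$, and its pointer lies in $F$ and is flipped earlier.
\end{itemize}
Now all unsettled clauses are satisfied outside $K$. Set $v_1,v_2,\dots$ to their values in $y$, in this order. Among settled clauses, changing $v_i$ can affect only $C^1,\dots,C^i$, and these are satisfied by $v_1,\dots,v_i$. Finally, set the rest of $K$ to its values in $y$, in any order. Each variable is flipped at most once.

Each absorption and each peeling step takes $O_k(n)$ time. On inputs that violate the hypotheses, the procedure fails if the peeling gets stuck, so it always stops within $O_k(n^2)$ time.
\end{proof}

\section*{AI methodology}
This paper was written by an AI model. Its proofs have not been checked by a human referee or by a proof assistant.

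\appendix
\section{Solution-count estimates}\label{app}

We use the weighted second moment method of~\cite{AP04}, with Fourier weights as in~\cite[Appendix~A]{WYYZ26}. Removing one more Fourier level lets us work with independent literals.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Put $p=2^{-k}$. In the range~\eqref{eq:range} we have $mp\le n/36$.

\emph{Lower bound.}
Draw the variables of each clause with replacement. All clauses have $k$ distinct variables with probability $\Omega_k(1)$, and conditioning on this recovers our model. So it suffices to prove the bound with replacement.

Given a clause and an assignment, let $\chi_i=1$ if the $i$th literal is false, and $\chi_i=-1$ otherwise. Write $\chi_A=\prod_{i\in A}\chi_i$, $s=\sum_{i=1}^4\binom ki$ and $\bar w=1-p(1+s)$. Give the clause the weight
\[
w=1-\mathbf 1\{\text{violated}\}-p\sum_{1\le|A|\le4}(1-\chi_A)=\bar w-p\sum_{|A|\ge5}\chi_A .
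\]
It vanishes on violated clauses, and $\E w=\bar w$, $\E w^2=\bar w(\bar w+p)$. Let $W_1$ be the sum, over all assignments, of the product of the $m$ clause weights. Let $W_2$ be the sum of the squares of these products. Cauchy--Schwarz gives $Z\ge W_1^2/W_2$, and
\[
\frac{(\E W_1)^2}{\E W_2}=2^n\Bigl(1-\frac p{1-ps}\Bigr)^m\ge2^n(1-p)^me^{-k^4p^2m}\ge4n^2Z_0 .
\]
Let $r$ be the average of $n$ independent fair signs, representing the overlap of two uniform assignments. By orthogonality of the $\chi_A$,
\[
\frac{\E W_1^2}{(\E W_1)^2}=\E\Bigl(1+\frac{p^2}{\bar w^2}\sum_{i\ge5}\binom kir^i\Bigr)^m
\le\E e^{2mp|r|^5}\le1+n\,\E\bigl[|r|^5e^{nr^2/4}\bigr]=1+O(n^{-3/2}).
\]
The last step uses $\Pr(\sqrt n\,|r|>t)\le2e^{-t^2/2}$. By Chebyshev's and Markov's inequalities, $W_1\ge\E W_1/2$ and $W_2\le n^2\E W_2$ with probability $1-O(n^{-3/2})$. On this event $Z\ge Z_0$.

\emph{Second moment.}
Return to the original model. Two assignments that agree on a fraction $a$ of the variables both satisfy a clause with probability at most $1-2p+pa^k\le(1-p)^2e^{2pa^k}$. For uniform assignments, $\Pr(a>2/3)\le e^{-n/18}$. Hence
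\[
\frac{\E Z^2}{4^n(1-p)^{2m}}\le e^{2mp(2/3)^k}+e^{2mp-n/18}\le2e^{(2/3)^kn}.\qedhere
\]
\end{proof}

\end{document}
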